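\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[lemma]{Question}

\newcommand{\Trd}{\mathrm{Trd}}
\newcommand{\Nrd}{\mathrm{Nrd}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\ind}{\mathrm{ind}}
\newcommand{\ox}{\otimes}

\title[The Hermite--Joubert problem in even degree]{The Hermite--Joubert problem for division algebras of even degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every central division algebra of even degree $n\geq 4$ contains a noncentral element whose reduced characteristic polynomial has vanishing first, third and $(n-1)$st coefficients. This settles the Hermite--Joubert problem for division algebras in all even degrees, over any field. The first and third coefficients can also be removed for hermitian elements of an algebra of even degree with a unitary involution. In degree $8$ we find that any three of the four odd coefficients can be removed, and that the index always drops to $2$ over an extension of degree $4$ or $12$.
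\end{abstract}

\maketitle

\section{Introduction}

Throughout, $F$ is a field and $D$ is a central division algebra of degree $n$ over $F$. We write the reduced characteristic polynomial of $x\in D$ as
\[
z^n-s_1(x)z^{n-1}+s_2(x)z^{n-2}-\dots+(-1)^ns_n(x).
\]

Hermite and Joubert showed that, in characteristic $0$, a field extension of degree $5$ or $6$ has a generator with $s_1=s_3=0$~\cite{hermite,joubert}. The Hermite--Joubert problem asks in which degrees these two coefficients can be removed. It makes sense for division algebras as well as for fields, and was studied in both settings by Reichstein and by Reichstein--Youssin~\cite{reichstein99,reichsteinyoussin02}. We solve the problem for division algebras of even degree.

\begin{theorem}[\ref{thm:hj}]\label{thm:A}
If $n\geq 4$ is even then there is an element $x\in D\setminus F$ with
\[
s_1(x)=s_3(x)=s_{n-1}(x)=0.
\]
\end{theorem}

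No assumption is made on $F$ or on the exponent of $D$. A version for unitary involutions appears in Section~\ref{sect:unitary}. In characteristic $0$ we obtain the normal form in its classical shape.

\begin{corollary}[\ref{cor:primitive}]
If $\mathrm{char}(F)=0$ and $n\geq 4$ is even, then $D$ has a maximal subfield generated by a root of an irreducible polynomial
\[
z^n+a_2z^{n-2}+a_4z^{n-4}+a_5z^{n-5}+\dots+a_n.
\]
\end{corollary}

Some restriction on $n$ is necessary, as the equations $s_1=s_3=0$ can fail to have a nonzero solution in a division algebra of degree $3^a$. For field extensions the normal form fails also in the even degrees $3^a+3^b$, with $a>b\geq 0$~\cite{reichstein99}.

When $8$ does not divide $n$, Theorem~\ref{thm:A} follows from the primary decomposition and Albert's description of algebras of degree $4$~\cite{albert29}. Its content therefore lies in the degrees divisible by $8$, where $D$ need not be a crossed product~\cite{amitsur72}.

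There are several earlier results on the removal of coefficients. The equations $s_1=s_{n-1}=0$ are treated by Haile and by Rowen--Saltman~\cite{haile89,rowensaltman97}, and Rowen solved $s_1=s_2=0$ in odd degree~\cite{rowen84}. The closest work is the recent proof, by Belmans and Van den Bergh, that division algebras of degree $5$ are cyclic~\cite{bvdb}. They express $s_3$ of a commutator in terms of an alternating form on a maximal subfield, and then apply Haile's argument to a two dimensional space of denominators. We take both ideas from them. Their paper concerns odd degree, and it produces the required degeneracy of the alternating form in degree $5$. Our starting point is that in even degree this degeneracy is forced by parity.

We then look more closely at degree $8$. Away from characteristic $2$, removing all four odd coefficients is the same as finding a subfield of degree $4$ in $D$. Such subfields exist when $D$ has exponent $2$~\cite{rowen78}, but to our knowledge their existence in general is open.

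\begin{theorem}[\ref{thm:three}, \ref{thm:twelve}]\label{thm:B}
Suppose $n=8$.
\begin{enumerate}
\item Any three of $s_1,s_3,s_5,s_7$ have a common zero in $D\setminus F$.
\item There is a field extension $E/F$ of degree $4$ or $12$ such that $D\ox_FE$ has index $2$.
\end{enumerate}
\end{theorem}

In (2), an extension of degree $4$ is the same thing as a quartic subfield of $D$. The elementary bound for $[E:F]$ is $28$, and is obtained by adjoining the coefficients of a quadratic factor of a characteristic polynomial.

Two things are not achieved here. We do not treat the Hermite--Joubert problem in odd degree, and we do not decide whether the degree $12$ in Theorem~\ref{thm:B} is ever needed.

\subsection{Organization of the paper}

Section~\ref{sect:bg} collects standard facts. In Section~\ref{sect:pencil} we construct a pencil of elements on which $s_1$ and $s_3$ vanish identically, and in Section~\ref{sect:hj} we deduce Theorem~\ref{thm:A} and its variants. Section~\ref{sect:eight} contains the proof of Theorem~\ref{thm:B}.

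\section{Background}
\label{sect:bg}

\subsection{Notations}

We fix an algebraic closure $\bar F$ of $F$, and write $D_E=D\ox_FE$ for a field extension $E/F$. We always have $n>1$, so that $F$ is infinite. The reduced trace and norm are $\Trd=s_1$ and $\Nrd=s_n$. For a matrix $x$, the coefficient $s_j(x)$ is the sum of the principal minors of size $j$. We have
\begin{equation}\label{eq:inverse}
\Nrd(1+zx)=\sum_{j=0}^n s_j(x)z^j
\quad\text{and}\quad
s_{n-j}(x)=\Nrd(x)\,s_j(x^{-1}),
\end{equation}
the latter for invertible $x$. The \emph{corank} of $y\in D_E$ is the dimension of the kernel of $y$, viewed as an $n\times n$ matrix over a splitting field.

\subsection{Indices and subfields}

The following facts can be found in~\cite[Chapter 13]{pierce} and~\cite[\S\S1, 3]{kmrt}.

\begin{lemma}\label{lem:index}
Let $A$ be a central simple $F$-algebra and let $E/F$ be a finite extension.
\begin{enumerate}
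\item $\ind(A_E)$ divides $\ind(A)$, and $\ind(A)$ divides $[E:F]\,\ind(A_E)$.
\item $E$ embeds in $D$ if and only if $n=[E:F]\,\ind(D_E)$.
\item $\ind(D_E)$ divides the corank of each element of $D_E$.
\item $\ind(D\ox_FD)$ divides both $n$ and $\binom n2$.
\end{enumerate}
\end{lemma}

Statement (3) holds because the corank is the reduced dimension of the right annihilator. Statement (4) holds because $D\ox_FD$ is split by any splitting field of $D$, and is Brauer equivalent to the algebra $\lambda^2D$ of degree $\binom n2$.

\subsection{Symplectic involutions}
\label{sect:symplectic}

A central simple algebra of even degree $n$ and exponent at most $2$ carries a symplectic involution $\sigma$~\cite[(3.1), (2.8)]{kmrt}. Call $x$ \emph{skew} if $\sigma(x)=-x$.

Over a splitting field we have $\sigma(x)=J^{-1}x^{T}J$ with $J$ alternating, and $x$ is skew exactly when $S=Jx$ is symmetric. So the skew elements form a subspace of codimension $\binom n2$. For generic matrices over $\mathbb{Z}$, transposition gives $\det(zJ-S)=\det(-zJ-S)$, and this polynomial therefore involves only even powers of $z$. It follows, in every characteristic, that $s_j(x)=0$ whenever $x$ is skew and $j$ is odd.

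\section{Pencils with vanishing first and third coefficients}
\label{sect:pencil}

\subsection{The main construction}

The remainder of the paper rests on the following proposition.

\begin{proposition}\label{prop:pencil}
Suppose $n\geq 4$ is even, and let $K$ be a separable maximal subfield of $D$. Then there are elements $t\in K\setminus F$ and $m\in D\setminus K$ such that, in the expansion
\begin{equation}\label{eq:P}
\Nrd(\alpha+\beta t+zm)=\sum_{j=0}^nc_j(\alpha,\beta)z^j,
\end{equation}
the binary forms $c_1$ and $c_3$ are identically zero.
\end{proposition}

We take $m$ to be a commutator $rt-tr$. The proof consists of an identity for matrices, followed by a choice of $t$.

\subsection{An identity for commutators}

The next lemma is a form of~\cite[Lemma 4]{bvdb}. We include a proof.

\begin{lemma}\label{lem:identity}
Let $r$ and $t$ be $n\times n$ matrices over a field, with $t$ diagonal. Take $m=rt-tr$ and $u=(\lambda-t)^{-1}$, where $\lambda$ is an indeterminate. Then
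\[
s_1(um)=0\quad\text{and}\quad s_3(um)=-\tr(u\,rmr).
\]
\end{lemma}

\begin{proof}
Let $t_i$ and $u_i=(\lambda-t_i)^{-1}$ be the diagonal entries of $t$ and $u$. We have $m_{ij}=r_{ij}(t_j-t_i)$. So $um$ has zero diagonal, which gives the first claim.

For the same reason, only the two $3$-cycles contribute to each principal minor of size $3$. Hence $s_3(um)$ is the sum, over all $3$-cycles $(i\,j\,k)$, of
\[
r_{ij}r_{jk}r_{ki}\,(t_j-t_i)(t_k-t_j)(t_i-t_k)\,u_iu_ju_k.
\]
Partial fractions give
\[
(t_j-t_i)(t_k-t_j)(t_i-t_k)\,u_iu_ju_k=(t_j-t_k)u_i+(t_k-t_i)u_j+(t_i-t_j)u_k.
\]
After clearing denominators this is a polynomial identity, so it remains valid when some of the $t_i$ coincide. Collecting the terms with a given $u_i$, we find
\[
s_3(um)=-\sum_iu_i\sum_{j,k\neq i}r_{ij}m_{jk}r_{ki}.
\]
The inner sum differs from $(rmr)_{ii}$ by the terms with $j=i$ or $k=i$. These add up to
\[
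r_{ii}\sum_j(m_{ij}r_{ji}+r_{ij}m_{ji})=r_{ii}\sum_jr_{ij}r_{ji}\big((t_j-t_i)+(t_i-t_j)\big)=0.\qedhere
\]
\end{proof}

For a fixed matrix $r$, define a bilinear form on the diagonal matrices by
\begin{equation}\label{eq:omega}
\omega_r(a,b)=\tr\big((arb-bra)r^2\big).
\end{equation}

\begin{lemma}\label{lem:radical}
The form $\omega_r$ is alternating, and its radical contains $1$. If $t$ lies in the radical and $m=rt-tr$, then the coefficients of $z$ and $z^3$ in $\det(\alpha+\beta t+zm)$ are zero.
\end{lemma}

\begin{proof}
Clearly $\omega_r(a,a)=0$. For any diagonal $t$, cyclicity of the trace gives
\[
\omega_r(t,b)=\tr\big(b(r^2tr-rtr^2)\big)=\tr(b\,rmr).
\]
For $t=1$ we have $m=0$, so $1$ is in the radical.

In general, $t$ is in the radical if and only if $rmr$ has zero diagonal. In that case Lemma~\ref{lem:identity} gives $s_1(um)=s_3(um)=0$. Since
\[
\det(\lambda-t+zm)=\det(\lambda-t)\sum_js_j(um)z^j,
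\]
the two coefficients vanish at $(\alpha,\beta)=(\lambda,-1)$. They are homogeneous in $(\alpha,\beta)$, and so they vanish identically.
\end{proof}

\subsection{The proof of Proposition~\ref{prop:pencil}}

\begin{proof}[Proof of Proposition~\ref{prop:pencil}]
There are finitely many fields $L$ with $F\subsetneq L\subseteq K$, and the centralizer of each is a proper subspace of $D$. As $F$ is infinite, we can choose $r\in D$ outside all of these centralizers. Then $r$ commutes with no element of $K\setminus F$.

Formula~\eqref{eq:omega}, with $\Trd$ in place of $\tr$, defines an $F$-bilinear form on $K$. Choose an isomorphism $D_{\bar F}\cong M_n(\bar F)$ which takes $K\ox_F\bar F$ to the diagonal matrices. Our form then becomes the one in Lemma~\ref{lem:radical}. So it is alternating, and $1$ lies in its radical.

An alternating form has even rank in every characteristic. Since $\dim_FK=n$ is even, the radical has even dimension, and hence contains some $t\notin F$. Take $m=rt-tr$. By the choice of $r$ we have $m\neq 0$. As $m$ has zero diagonal, it does not lie in $K$. Finally $c_1=c_3=0$ by Lemma~\ref{lem:radical}.
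\end{proof}

\section{The Hermite--Joubert problem}
\label{sect:hj}

\subsection{Division algebras}

\begin{theorem}\label{thm:hj}
If $n\geq 4$ is even then there is an $x\in D\setminus F$ with $s_1(x)=s_3(x)=s_{n-1}(x)=0$.
\end{theorem}

The last step below is the argument of Haile~\cite{haile89}, in the form used in~\cite[Lemma 6]{bvdb}.

\begin{proof}
Take $K$, $t$ and $m$ as in Proposition~\ref{prop:pencil}. For any nonzero $b=\alpha+\beta t$ in $F+Ft$ we have
\[
c_j(\alpha,\beta)=\Nrd(b)\,s_j(b^{-1}m),
\]
by~\eqref{eq:inverse}. So $x=b^{-1}m$ satisfies $s_1(x)=s_3(x)=0$. Also $x\notin F$, because $m\notin K$.

The linear function $b\mapsto\Trd(m^{-1}b)$ vanishes at some nonzero $b$ in the two dimensional space $F+Ft$. For this $b$ we have $\Trd(x^{-1})=0$, and so $s_{n-1}(x)=0$ by~\eqref{eq:inverse}.
\end{proof}

\subsection{Unitary involutions}
\label{sect:unitary}

Suppose now that $F$ is an infinite field of characteristic other than $2$. Let $Z/F$ be a quadratic field extension, and let $B$ be a central simple $Z$-algebra of degree $n$. Let $\tau$ be an involution of $B$ which restricts to the nontrivial $F$-automorphism of $Z$, and take
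\[
H=\{x\in B:\tau(x)=x\}.
\]
Then $H\ox_FZ=B$, and the functions $s_j$ take values in $F$ on $H$~\cite[\S2.B]{kmrt}.

\begin{theorem}\label{thm:unitary}
If $n\geq 4$ is even then there is an $x\in H\setminus F$ with $s_1(x)=s_3(x)=0$.
\end{theorem}

\begin{proof}
Since $F$ is infinite, some element of $H$ has a separable reduced characteristic polynomial. It generates an \'etale $F$-algebra $K\subset H$ of dimension $n$. This algebra has finitely many subalgebras, and $K\cap Z=F$. So, as before, there is an $r\in H$ which commutes with no element of $K\setminus F$.

Define $\omega_r$ on $K$ by~\eqref{eq:omega}, using the reduced trace of $B$. Applying $\tau$ gives
\[
\tau\big(\omega_r(a,b)\big)=\Trd\big(r^2(bra-arb)\big)=-\omega_r(a,b).
\]
Fix $\delta\in Z^\times$ with $\tau(\delta)=-\delta$. Then $\delta\omega_r$ is an $F$-valued alternating form on $K$, with $1$ in its radical. Since $n$ is even, the radical contains some $t\notin F$.

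The element $m=rt-tr$ is nonzero and satisfies $\tau(m)=-m$. Embed $Z$ in $\bar F$, and identify $B\ox_Z\bar F$ with $M_n(\bar F)$ so that $K$ spans the diagonal matrices. Lemma~\ref{lem:radical}, at $(\alpha,\beta)=(1,0)$, gives $s_1(m)=s_3(m)=0$. Also $m$ is not a scalar, as its diagonal is zero. We may therefore take $x=\delta m$.
\end{proof}

\subsection{Primitive elements}

We use the following theorem of Koll\'ar~\cite[Theorem 1.2]{kollar02}. Over a perfect field, let $Y$ be a geometrically integral cubic hypersurface of dimension at least $2$ which is not a cone. If $Y$ has a rational point, then $Y$ is unirational.

\begin{corollary}\label{cor:primitive}
Suppose $\mathrm{char}(F)=0$ and $n\geq 4$ is even. Then $D$ contains an element $x$ with $[F(x):F]=n$ and $s_1(x)=s_3(x)=0$. Likewise, the element in Theorem~\ref{thm:unitary} can be chosen to have a separable reduced characteristic polynomial.
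\end{corollary}

\begin{proof}
Let $V$ be the space of elements of reduced trace zero in $D$, or in $H$. Let $Y\subset\mathbb{P}(V)$ be the hypersurface $s_3=0$.

Over $\bar F$, the space $V$ becomes the irreducible representation $\mathfrak{sl}_n$ of $\mathrm{PGL}_n$, and $s_3$ becomes a nonzero invariant cubic form. A linear factor of this form would define an invariant hyperplane, since $\mathrm{PGL}_n$ is connected. So $Y$ is geometrically integral. The vertex of a cone would likewise define a proper nonzero invariant subspace, so $Y$ is not a cone.

By Theorem~\ref{thm:hj} or~\ref{thm:unitary}, $Y$ has an $F$-point. Thus $Y$ is unirational, and $Y(F)$ is Zariski dense in $Y$. The discriminant of the characteristic polynomial does not vanish identically on $Y$, as one sees from the diagonal matrix with entries $\pm1,\dots,\pm n/2$. So it is nonzero at some $F$-point. Finally, an element of $D$ with separable reduced characteristic polynomial generates a subfield of degree $n$.
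\end{proof}

\section{Division algebras of degree eight}
\label{sect:eight}

In this section $D$ has degree $8$.

\subsection{Statements of the results}

\begin{theorem}\label{thm:three}
Any three of the functions $s_1,s_3,s_5,s_7$ have a common zero in $D\setminus F$.
\end{theorem}

\begin{theorem}\label{thm:twelve}
There is a field extension $E/F$ of degree $4$ or $12$ with $\ind(D_E)=2$.
\end{theorem}

With Lemma~\ref{lem:index}(2), the second theorem gives the following.

\begin{corollary}
If $F$ has no field extension of degree $12$, then every central division algebra of degree $8$ over $F$ contains a quartic subfield.
\end{corollary}

The next lemma explains how the two theorems are related.

\begin{lemma}\label{lem:subfields}
Suppose $\mathrm{char}(F)\neq 2$. The following are equivalent.
\begin{enumerate}
\item $D$ contains a subfield of degree $4$ over $F$.
\item $D$ contains a subfield of degree $2$ or $4$ over $F$.
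\item The functions $s_1,s_3,s_5,s_7$ have a common zero in $D\setminus F$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose (1) holds. The centralizer of a quartic subfield is a quaternion algebra over that subfield. A nonzero pure quaternion $x$ is noncentral and conjugate to $-x$, which gives (3).

Suppose $x$ is as in (3). Then $x^2$ has degree at most $4$ over $F$. So either $F(x)$ has degree $2$ or $4$, or else $F(x^2)$ has degree $4$. This gives (2).

Finally, the centralizer of a quadratic subfield $L$ is a central division algebra of degree $4$ over $L$. It contains a quadratic extension of $L$, by Albert's theorem~\cite{albert29} or by Theorem~\ref{thm:hj} with $n=4$. So (2) implies (1).
\end{proof}

\subsection{Three coefficients out of four}

The triple $s_1,s_3,s_5$ calls for a second construction. It uses the fact that $D\ox_FD$ has smaller index than $D$.

\begin{lemma}\label{lem:135}
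There is an $x\in D\setminus F$ with $s_1(x)=s_3(x)=s_5(x)=0$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:index}(4), the index $d$ of $D\ox_FD$ divides $\gcd(8,28)=4$. Choose a separable splitting field $E=F(\theta)$ of $D\ox_FD$ of degree $d$. Then $D_E$ has exponent at most $2$, and so carries a symplectic involution. By Section~\ref{sect:symplectic}, the skew elements form an $F$-subspace of codimension $28d$ in $D_E$, and all odd $s_j$ vanish on it.

If $d\leq 2$, then the skew elements which lie in $D$ form a space of dimension at least $64-56=8$. Any noncentral element of this space will do.

Suppose $d=4$. The pairs $(x_0,x_1)\in D\times D$ for which $x_0+\theta x_1$ is skew form an $F$-space of dimension at least $128-112=16$. Choose such a pair outside $F\times F$. For odd $j$, the binary form $s_j(\alpha x_0+\beta x_1)$ has coefficients in $F$ and vanishes at $(1,\theta)$. It is therefore divisible by the irreducible quartic form $f$ which vanishes there. Comparing degrees, we find
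\[
s_1(\alpha x_0+\beta x_1)=s_3(\alpha x_0+\beta x_1)=0
\quad\text{and}\quad
s_5(\alpha x_0+\beta x_1)=f\ell,
\]
where $\ell$ is a linear form over $F$, possibly zero. Choose a nonzero $(\alpha,\beta)\in F^2$ at which $\ell$ vanishes, and take $x=\alpha x_0+\beta x_1$. If $x\notin F$ we are done.

Suppose then that $x\in F$. If $\mathrm{char}(F)\neq2$, the equation $s_1(x)=8x=0$ gives $x=0$. If $\mathrm{char}(F)=2$, all scalars are skew. So $x$ is skew in either case. Complete $(\alpha,\beta)$ to a basis of $F^2$ by a vector $(\alpha',\beta')$, and take $y=\alpha'x_0+\beta'x_1$. Then $y\notin F$, by our choice of the pair. We have $x_0+\theta x_1=\gamma x+\gamma'y$ with $\gamma,\gamma'\in E$, and $\gamma'\neq 0$ because $\theta\notin F$. Hence $y$ is skew, and we may use $y$ in place of $x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
Theorem~\ref{thm:hj} and Lemma~\ref{lem:135} treat the index sets $\{1,3,7\}$ and $\{1,3,5\}$. By~\eqref{eq:inverse}, the inverses of these elements treat $\{1,5,7\}$ and $\{3,5,7\}$.
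\end{proof}

\subsection{A plane octic and a plane cubic}
\label{sect:curves}

In this subsection we assume that $\mathrm{char}(F)\neq 2$ and that $D$ has no quartic subfield. By Lemma~\ref{lem:subfields}, every element of $D\setminus F$ then has degree $8$ over $F$.

Take $t$ and $m$ as in Proposition~\ref{prop:pencil}, and let $P(\alpha,\beta,z)$ be the form~\eqref{eq:P}. Since $c_1=c_3=0$, we can write
\begin{equation}\label{eq:split}
P=P^++z^5G,\qquad G=c_5+c_7z^2,
\end{equation}
where $P^+$ involves only even powers of $z$. The form $G$ is a cubic. Let $\iota$ be the involution $z\mapsto -z$ of $\mathbb{P}^2$. The ideal $(P,G)=(P^+,G)$ is stable under $\iota$.

\begin{lemma}\label{lem:coprime}
The form $G$ is nonzero and is relatively prime to $P$.
\end{lemma}

\begin{proof}
If $G=0$, then $P(1,0,z)=\Nrd(1+zm)$ is even in $z$. All odd $s_j$ then vanish at $m$, contrary to Lemma~\ref{lem:subfields}.

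Since $m$ has degree $8$ over $F$, the polynomial $P(1,0,z)$ is irreducible of degree $8$. So the octic form $P$ is irreducible over $F$, and has no common factor with a cubic. Relatively prime forms remain so over $\bar F$.
\end{proof}

By B\'ezout's theorem, the curves $C=\{P=0\}$ and $\Gamma=\{G=0\}$ meet in $24$ points over $\bar F$, counted with multiplicity. Let $S$ be the set of $\iota$-orbits of intersection points which lie off the line $z=0$. For $y\in S$, let $\mu(y)$ be the intersection multiplicity of $C$ and $\Gamma$ at a point of $y$.

\begin{lemma}\label{lem:count}
The sum $\sum_{y\in S}\mu(y)$ is equal to $4$ or $12$.
\end{lemma}

\begin{proof}
The curve $C$ meets the line $z=0$ in the zeros of $c_0=\Nrd(\alpha+\beta t)$. Since $F(t)=K$, these are eight distinct Galois conjugate points, all lying in the chart $\beta=1$.

At each of them $c_0$ has a simple zero. So the curve $P^+=0$ is formally given there by $\alpha=\varphi(z^2)$, for a power series $\varphi$. On this branch $G$ is a power series in $z^2$, and so the intersection multiplicity is even. By Galois conjugacy, the line $z=0$ therefore contributes $0$ or $16$ to the total of $24$.

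The only other fixed point of $\iota$ is $(0:0:1)$, and it is not on $C$ because $\Nrd(m)\neq 0$. Hence every orbit in $S$ has two elements, and $2\sum_y\mu(y)$ is $24$ or $8$.
\end{proof}

The absolute Galois group of $F$ acts on $S$ and preserves $\mu$. For $y\in S$, let $E_y$ be the separable extension of $F$ which corresponds to the stabilizer of $y$. Its degree $d(y)$ is the size of the Galois orbit of $y$.

\begin{lemma}\label{lem:drop}
For each $y\in S$, the index of $D_{E_y}$ divides $2$.
\end{lemma}

\begin{proof}
Write $y=\{p,\iota p\}$, with $p=(\alpha:\beta:z)$. Both points are defined over a finite extension $E'$ of $E_y$ which is purely inseparable over an extension of degree at most $2$. Let $g=\ind(D_{E'})$, a power of $2$. Purely inseparable extensions have odd degree here, so Lemma~\ref{lem:index}(1) gives
\begin{equation}\label{eq:divides}
\ind(D_{E_y})\mid 2g\quad\text{and}\quad 8\mid 2g\,d(y).
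\end{equation}

The elements $\alpha+\beta t\pm zm$ of $D_{E'}$ have reduced norm zero. By Lemma~\ref{lem:index}(3), each has corank at least $g$. A determinant vanishes to order at least $k$ at a matrix of corank $k$. So $C$ and $\iota C$ both have multiplicity at least $g$ at $p$.

Since $z\neq 0$ at $p$, equation~\eqref{eq:split} shows that the ideals $(P,G)$ and $(P,\iota^*P)$ agree near $p$. Hence $\mu(y)\geq g^2$, and Lemma~\ref{lem:count} gives
\[
d(y)\,g^2\leq 12.
\]

Suppose $g>1$. Then $g=2$ and $d(y)\leq 3$, and~\eqref{eq:divides} forces $d(y)=2$. By~\eqref{eq:divides} and Lemma~\ref{lem:index}(1) we then have $\ind(D_{E_y})=4$. So $E_y$ is a quadratic subfield of $D$, by Lemma~\ref{lem:index}(2). This contradicts our assumption on $D$. Therefore $g=1$, and the claim follows from~\eqref{eq:divides}.
\end{proof}

\subsection{The proof of Theorem~\ref{thm:twelve}}

\begin{proof}[Proof of Theorem~\ref{thm:twelve}]
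An extension of degree $4$ or $12$ cannot split $D$. So it suffices to find one over which the index divides $2$.

Suppose first that $\mathrm{char}(F)\neq 2$. If $D$ has a quartic subfield, we take that subfield as $E$. Otherwise Section~\ref{sect:curves} applies. By Lemmas~\ref{lem:drop} and~\ref{lem:index}(1), each $d(y)$ is divisible by $4$. By Lemma~\ref{lem:count}, the sum of $d(y)\mu(y)$ over the Galois orbits in $S$ is $4$ or $12$. This sum is not divisible by $8$, so some $d(y)$ is equal to $4$ or $12$. We take $E=E_y$.

Suppose now that $\mathrm{char}(F)=2$. Let $R$ be a complete discrete valuation ring of characteristic $0$ with residue field $F$. Azumaya algebras lift along the residue map of a henselian local ring~\cite[Th\'eor\`eme 6.1]{grothendieck}, so $D$ lifts to an Azumaya $R$-algebra $\mathcal{D}$. The generic fiber of $\mathcal{D}$ is a division algebra, since a pair of zero divisors could be rescaled to give a pair of zero divisors in $D$.

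Let $\mathcal{X}$ be the projective $R$-scheme of right ideals of reduced dimension $2$ in $\mathcal{D}$. It has a point with values in a field over $R$ exactly when the index of $\mathcal{D}$ over that field divides $2$~\cite[(1.17)]{kmrt}. By the case already treated, the generic fiber of $\mathcal{X}$ has a point with values in an extension of degree $4$ or $12$. The underlying closed point has degree divisible by $4$, and so it also has degree $4$ or $12$.

The closure of this point is finite and flat over $R$. Its special fiber is a subscheme of $\mathcal{X}_F$ of degree $4$ or $12$. Every closed point of $\mathcal{X}_F$ has degree divisible by $4$, by Lemma~\ref{lem:index}(1). So some point of this subscheme has degree $4$ or $12$, and we take $E$ to be its residue field.
\end{proof}

In the notation of~\eqref{eq:split}, a common zero of the linear form $c_7$ and the cubic form $c_5$ would remove all four odd coefficients. This is a single equation on the choice of $r$ and $t$. We have not found a way to solve it over $F$.

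\begin{question}
Does every central division algebra of degree $8$ contain a quartic subfield? Equivalently, can one always take $[E:F]=4$ in Theorem~\ref{thm:twelve}?
\end{question}

\end{document}
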